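\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\hm}{h\hbox{-}m}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Integral tests for the Hausdorff measure of stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Hausdorff measure of the $\alpha$-stable tree and of its level sets for an arbitrary gauge function. For $1<\alpha<2$ it is zero or infinite according to an integral test. This proves two conjectures of Duquesne and Le Gall and shows that there is no exact gauge. The tests hold simultaneously for all gauges and all levels, and they are special cases of a capacity criterion that applies to every Borel set of levels. For $\alpha=2$ we compute the ratio of the Hausdorff measure to the uniform measure. It equals $\pi^2$ for the gauge $r^2\log\log(1/r)$.
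\end{abstract}

\section{Introduction}

The aim of this article is to compute the Hausdorff measure of stable trees for every gauge function. The stable tree of index $\alpha\in(1,2]$ is the random compact real tree $(\cT,d)$, rooted at $\rho$, that records the genealogy of a continuous-state branching process with branching mechanism $u^\alpha$. For $\alpha=2$ it is a variant of Aldous' continuum random tree (CRT) \cite{Al}.

We use the framework and the normalization of Duquesne and Le Gall \cite{DL05,DL06}. The tree is defined under a $\sigma$-finite measure $\Theta_\alpha$ on the space $\T$ of compact rooted real trees, and its height $H$ satisfies
$$v(t):=\Theta_\alpha(H>t)=((\alpha-1)t)^{-1/(\alpha-1)}.$$
Write $|\sigma|=d(\rho,\sigma)$, $\cT(E)=\{\sigma:|\sigma|\in E\}$ and $\cT(a)=\cT(\{a\})$. The level set $\cT(a)$ carries the local time measure $\ell^a$, and we take the version for which $a\mapsto\ell^a$ is c\`adl\`ag. The uniform measure on $\cT$ is $\m=\int_0^\infty\ell^a\,da$.

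A {\it gauge} is a nondecreasing function $h:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and satisfies $h(0)=h(0+)=0$. No continuity, doubling or regular variation is assumed. The associated Hausdorff measure is denoted by $\hm$.

Consider first $\alpha=2$. With $\inf\varnothing=\infty$, set
\begin{align*}
\Gamma(h)&=\inf\Big\{c>0:\int_0^1\exp\Big(-\frac{\pi^2h(r)}{c\,r^2}\Big)\frac{dr}r=\infty\Big\},\\
\wt\Gamma(h)&=\inf\Big\{c>0:\int_0^1\exp\Big(-\frac{2h(r)}{c\,r}\Big)\frac{dr}r=\infty\Big\}.
\end{align*}
In the next three statements, nothing is claimed when the right-hand side has the form $\infty\cdot0$.

\begin{theorem}\label{Btree}
Let $h$ be a gauge. Then $\Theta_2$ a.e., for every Borel subset $A$ of $\cT$,
$$\hm(A)=\Gamma(h)\,\m(A).$$
In particular, $\hm=\pi^2\,\m$ if $h(r)=r^2\log\log(1/r)$ near $0$.
\end{theorem}

\begin{corollary}\label{CRT}
The same identity holds for the CRT, whose law is $\Theta_2(\cdot\mid\m(\cT)=1)$.
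\end{corollary}

In this normalization the CRT is coded by $\sqrt2$ times the standard Brownian excursion. For the tree coded by twice the excursion, $\pi^2$ becomes $2\pi^2$.

In the remaining results, a single null set serves for all gauges and all levels.

\begin{theorem}\label{Blevel}
$\Theta_2$ a.e., for every gauge $h$, every $a>0$ and every Borel subset $A$ of $\cT(a)$,
$$\hm(A)=\wt\Gamma(h)\,\ell^a(A).$$
\end{theorem}

For $\alpha<2$, only the values $0$ and $\infty$ occur.

\begin{theorem}\label{Stree}
Let $1<\alpha<2$. Then $\Theta_\alpha$ a.e., for every gauge $h$,
$$\hm(\cT)=\begin{cases}0&\hbox{if }\int_0^1(r/h(r))^{\alpha-1}dr=\infty,\\ \infty&\hbox{otherwise.}\end{cases}$$
\end{theorem}

\begin{theorem}\label{Slevel}
Let $1<\alpha<2$. Then $\Theta_\alpha$ a.e., for every gauge $h$ and every $a\in(0,H)$,
$$\hm(\cT(a))=\begin{cases}0&\hbox{if }\int_0^1h(r)^{1-\alpha}dr=\infty,\\ \infty&\hbox{otherwise.}\end{cases}$$
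\end{theorem}

Thus neither the tree nor any of these level sets has an exact gauge, even one that is allowed to depend on the tree. Both tests come from one criterion. Set $\tau_\alpha(y)=y^{1-\alpha}$ if $\alpha<2$, and $\tau_2(y)=e^{-y}$. The {\it energy} of a finite measure $\nu$ on $(0,\infty)$ is
$$\cE_h(\nu)=\int\nu(da)\int_0^1\tau_\alpha\Big(\frac{h(r)}{r^{1/(\alpha-1)}\,\nu([a-r,a+r])}\Big)\frac{dr}r.$$
For $\alpha<2$ this is $\int\nu(da)\int_0^1(\nu([a-r,a+r])/h(r))^{\alpha-1}dr$, the Wolff energy of nonlinear potential theory \cite{HW}. Exponential variants appear in \cite{JNV}. We say that a Borel set has {\it positive $h$-capacity} if it carries a nonzero finite measure of finite energy, and {\it zero $h$-capacity} otherwise.

\begin{theorem}\label{capacity}
Let $1<\alpha\le2$. Then $\Theta_\alpha$ a.e., for every gauge $h$ and every Borel set $E\subset(0,\infty)$:
\begin{description}
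\item{\rm(i)} If $E\cap(0,H)$ has positive $h$-capacity, then $\hm(\cT(E))>0$. If moreover $\alpha<2$, then $\hm(\cT(E))=\infty$.
\item{\rm(ii)} If $E$ has zero $h$-capacity, then $\hm(\cT(E))=0$.
\end{description}
\end{theorem}

We now compare these statements with what was known. For $\alpha=2$, Duquesne and Le Gall \cite{DL06} treated the gauge $r^2\log\log(1/r)$ on the tree and the gauge $r\log\log(1/r)$ on a fixed level set, with unspecified constants. Duhalde \cite{Dh}, using ideas of Perkins \cite{Pe}, proved Theorem \ref{Blevel} for the second gauge, with its constant $2$. Duquesne and Wang \cite{DW} showed that $\limsup_{r\to0}\m(B(\sigma,r))/(r^2\log\log(1/r))=4/\pi^2$ at $\m$-typical points. This suggests the value $\pi^2$, but centered densities only determine a Hausdorff measure up to a bounded factor.

For $\alpha<2$, the infinite halves of Theorems \ref{Stree} and \ref{Slevel} are Propositions 5.1 and 5.2 of \cite{DL06}, for a fixed gauge satisfying a monotonicity condition and a fixed level. The zero halves are conjectured there. For the gauges
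$$r^{\frac\alpha{\alpha-1}}(\log\tfrac1r)^{\frac1{\alpha-1}}(\log\log\tfrac1r)^u,$$
the measure of $\cT$ is shown in \cite{DL06} to vanish when $u<0$. By Theorem \ref{Stree} it vanishes exactly when $u\le1/(\alpha-1)$. Duquesne \cite{Du} excluded exact gauges that are regularly varying, and proved that divergence forces an infinite upper density almost everywhere. His argument leaves a null set of unknown Hausdorff measure.

The same obstacle occurs in Watanabe's study \cite{Wa} of boundaries of Galton--Watson trees, which are discrete analogues of level sets. For heavy tails he obtains the zero half off an exceptional set, and on the whole boundary under a stronger divergence condition that corresponds to $u\le0$ above. For light tails he expresses the constant of an exact gauge through a series test, similar in spirit to $\wt\Gamma$. Finally, Theorem \ref{capacity} refines the formula $\dim\cT(E)=\dim E+1/(\alpha-1)$. This was proved in \cite{DL05} for a fixed regular set $E$, and by Balan\c ca \cite{Ba} for all Borel sets $E\subset(0,H)$ at once when $\alpha<2$.

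Our upper bounds rest on the following idea. The usual coverings select the balls whose mass exceeds a fixed multiple of their $h$-cost. We go down the scales and lower this multiple by a factor $P^\delta$, where $P$ is the proportion of mass not yet covered. The total cost stays bounded because $\int_0^1P^{-\delta}dP<\infty$. On the other hand, $P^{\delta(\alpha-1)}$ decreases at each scale by a multiple of the corresponding term of the test. If the test diverges, then after finitely many steps everything that remains can be covered cheaply. To obtain uniformity we use grids of levels, as in \cite{Pe,Dh,Ba}, and we discretize the gauge as well.

Section 2 contains three deterministic lemmas, and Section 3 collects the properties of stable trees that we need. Section 4 gives the estimates that hold at all levels at once. The Brownian results are proved in Section 5, and Theorems \ref{Stree}, \ref{Slevel} and \ref{capacity} in Section 6.

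\section{Comparison results}

Throughout, $\beta=\alpha-1$, $\gamma=1/\beta$, and $K$ is a fixed integer with $K\beta\ge2$. The letter $C$ denotes positive finite constants. A {\it rate function} is $\tau(y)=y^{-\beta}$ if $\alpha<2$, and any function $\tau(y)=e^{-\lambda y}$ with $\lambda>0$ if $\alpha=2$. We set $\tau(\infty)=0$. In both cases $y^\beta\tau(y)$ is nonincreasing for large $y$, and $\tau(y)\le C\tau(y+1)$ for $y\ge1$.

The first lemma is the mass distribution principle (compare \cite{RT}).

\begin{lemma}\label{mass}
Let $\mu$ be a finite Borel measure on a compact metric space, let $A$ be a Borel set and let $c>0$. Suppose that for every $x\in A$ and all sufficiently small $r>0$, depending on $x$, every closed set $U\ni x$ of diameter at most $r$ satisfies $c\mu(U)\le h(r)$. Then $\hm(A)\ge c\mu(A)$.
\end{lemma}

\begin{proof}
Let $A_k$ be the set of points of $A$ at which the assumption holds for all $r\le1/k$. A closed set $U$ of diameter at most $1/k$ that meets $A_k$ satisfies $c\mu(U)\le h({\rm diam}\,U)$. Hence $\hm(A)\ge c\mu^*(A_k)$, and the outer measures $\mu^*(A_k)$ increase to $\mu(A)$.
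\end{proof}

The second lemma provides the thresholds used in all our coverings. Let $\tau$ be a rate function. Let $p$ be a nonincreasing function on $[1,\infty)$ that tends to $0$ and satisfies $p\ge C^{-1}\tau$. Fix an integer $y_*\ge1$ with $p(y_*)\le1/2$.

Suppose we are given $c>0$, $\delta\in(0,1)$ and a sequence $(g_n)_{n\ge n_0}$ in $(0,\infty]$, with $n_0\ge1$. Call $n$ {\it active} if $g_n\le n^K$. Set $P_{n_0}=1$. If $n$ is not active, set $P_{n+1}=P_n$. If $n$ is active, set
$$y_n=\max\big(y_*,\lceil g_nP_n^\delta/c\rceil\big),\qquad P_{n+1}=(1-p(y_n))P_n.$$
Let $N\le\infty$ be the first active index such that $g_NP_N\le\delta$.

\begin{lemma}\label{threshold}
We have
$$\sum_{n\ {\rm active}}g_nP_n\frac{p(y_n)}{y_n}\le\frac c{1-\delta}.$$
If $\sum_n\tau(g_n/c)=\infty$, then $N<\infty$.
\end{lemma}

\begin{proof}
Since $g_n/y_n\le cP_n^{-\delta}$, the sum is at most $c\sum_nP_n^{-\delta}(P_n-P_{n+1})\le c\int_0^1x^{-\delta}dx$.

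Suppose that $\sum\tau(g_n/c)=\infty$. The terms with $n$ not active are $O(n^{-2})$, so the series still diverges along the active indices. We now restrict $n$ to these indices. Put $x_n=\max(y_*,g_nP_n^\delta/c)$. Then
$$Cp(y_n)\ge\tau(x_n)\ge\min(\tau(y_*),\tau(g_n/c)).$$
Hence $\sum p(y_n)=\infty$ and $P_n\to0$.

If $N=\infty$, then $g_nP_n^\delta>\delta P_n^{\delta-1}\to\infty$. For large $n$ we thus have $x_n=g_nP_n^\delta/c$, and the monotonicity of $y^\beta\tau(y)$ gives $\tau(x_n)\ge P_n^{-\delta\beta}\tau(g_n/c)$. Therefore
$$P_n^{\delta\beta}-P_{n+1}^{\delta\beta}\ge\delta\beta\,P_n^{\delta\beta}p(y_n)\ge C^{-1}\delta\beta\,\tau(g_n/c).$$
The left-hand side is summable and the right-hand side is not, a contradiction.
\end{proof}

Given an integer $L\ge4$ and a real $q>0$, we shall always write
$$r_n=qL^{-n},\qquad\eta=1+3/L.$$
The intervals $[jr_{n+1},(j+1)r_{n+1})$ are said to be of {\it generation} $n$, and $I_n(a)$ is the one that contains $a$. Part (ii) of the next lemma adapts the classical construction of equilibrium and Evans potentials.

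\begin{lemma}\label{energy}
Take $L=4$, $q=1$ and $\tau=\tau_\alpha$.
\begin{description}
\item{\rm(i)} If $\cE_h(\nu)<\infty$, there exists $c>0$ such that, for $\nu$-almost all $a$,
$$\sum_n\tau\Big(\frac{h(r_{n+1})}{c\,r_n^\gamma\,\nu([a-r_n,a+r_n])}\Big)<\infty.$$
\item{\rm(ii)} A nonempty compact set $E$ of zero $h$-capacity carries a probability measure $\nu$ such that, for all $a\in E$ and all $c>0$,
$$\sum_n\tau\Big(\frac{h(8r_n)}{c\,r_n^\gamma\,\nu(I_n(a))}\Big)=\infty.$$
\end{description}
\end{lemma}

\begin{proof}
For $r,z>0$, write $\nu_j=\nu([jr,(j+1)r))$ and
$$\Phi_\nu(r,z)=\int\nu(da)\,\tau\Big(\frac z{\nu([a-r,a+r])}\Big),\qquad\Psi_\nu(r,z)=\sum_j\nu_j\,\tau\Big(\frac z{\nu_j}\Big).$$
The function $\Phi_\nu$ is nondecreasing in $r$, both functions are nonincreasing in $z$, and $\cE_h(c\nu)=c\int_0^1\Phi_\nu(r,h(r)/(cr^\gamma))\,dr/r$. For every integer $k\ge1$,
\begin{equation}\label{PhiPsi}
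\Psi_\nu(r,z)\le\Phi_\nu(r,z),\qquad\Phi_\nu(kr,z)\le(2k+1)\,\Psi_\nu\Big(r,\frac z{2k+1}\Big).
\end{equation}
For the second inequality, note that $\nu([a-kr,a+kr])\le(2k+1)\max_{|i-j|\le k}\nu_i$ when $a\in[jr,(j+1)r)$, and bound $\nu_j$ by the same maximum.

(i) For $r\in[r_{n+2},r_{n+1}]$, monotonicity and (\ref{PhiPsi}) with $k=16$ give
$$33\,\Phi_\nu(r,h(r)/r^\gamma)\ge\Phi_\nu\big(r_n,\,33\cdot16^\gamma h(r_{n+1})/r_n^\gamma\big).$$
Integrate against $dr/r$ and sum over $n$.

(ii) Put $z_n=h(8r_n)/r_n^\gamma$ and fix $c>0$. For probability measures $\nu$ on $E$, let
$$J_k(\nu)=\sum_{n=1}^k\ \sum_{I\ {\rm of\ generation}\ n}\ \int_0^{\nu(I)}\tau\Big(\frac{z_n}{cx}\Big)dx.$$
This is a $C^1$ function on a finite-dimensional simplex, so it has a minimizer $\nu^k$. Differentiating along $(1-t)\nu^k+t\delta_a$ at $t=0$ gives the first of the following inequalities, for every $a\in E$. The other two hold because the integrand increases with $x$:
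$$\sum_{n=1}^k\tau\Big(\frac{z_n}{c\nu^k(I_n(a))}\Big)\ge\sum_{n=1}^k\Psi_{\nu^k}\Big(r_{n+1},\frac{z_n}c\Big)\ge J_k(\nu^k)\ge\frac12\sum_{n=1}^k\Psi_{\nu^k}\Big(r_{n+1},\frac{2z_n}c\Big).$$

We claim that $J_k(\nu^k)$ is unbounded. Otherwise, pass to a subsequence that converges weakly to a probability measure $\nu$ on $E$. Then $\nu_j\le3\liminf_k\max_{|i-j|\le1}\nu^k_i$, so $\Psi_\nu(r,3z)\le9\liminf_k\Psi_{\nu^k}(r,z)$. By Fatou's lemma, $\sum_n\Psi_\nu(r_{n+1},6z_n/c)<\infty$. If $c'>0$ is small enough, (\ref{PhiPsi}) with $k=128$ gives
$$\Phi_\nu(r,h(r)/(c'r^\gamma))\le257\,\Psi_\nu(r_{n+1},6z_n/c)\quad\hbox{for all $n$ and }r\in[8r_n,32r_n].$$
Thus $\cE_h(c'\nu)<\infty$, contrary to the assumption on $E$.

Taking $c=4^{-j}$, we obtain for each $j\ge1$ a probability measure $\mu_j$ on $E$ such that $\sum_n\tau(z_n/(4^{-j}\mu_j(I_n(a))))\ge j$ for all $a\in E$. The measure $\nu=\sum_j2^{-j}\mu_j$ has the required property, since for any $c>0$ we have $c\nu\ge4^{-j}\mu_j$ for large $j$.
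\end{proof}

\section{Preliminaries about stable trees}

We write $\Theta=\Theta_\alpha$, $\cT_{\le b}=\cT([0,b])$, $Z_t=\ell^t(\cT)$ and $\bar Z_t=\sup_{0<u\le t}Z_u$. The {\it subtrees above level $b$} are the closures of the connected components of $\{|\sigma|>b\}$. They form a countable set $\cS_b=\cS_b(\cT)$, and each $S\in\cS_b$ is rooted at its lowest point $\rho_S$. The following facts can be found in \cite[Section 4]{DL05} and \cite[Section 4]{DL06}.

\smallskip\noindent{\it Scaling.} Let $r^{-1}\cT$ be the tree with metric $d/r$. Then $\Theta(F(r^{-1}\cT))=r^{-\gamma}\Theta(F)$ and $Z_t(r^{-1}\cT)=r^{-\gamma}Z_{rt}(\cT)$. The uniform measure of $r^{-1}\cT$ is $r^{-\gamma-1}\m$.

\smallskip\noindent{\it Law of $Z_t$.} For $t>0$, we have $\{Z_t>0\}=\{H>t\}$ a.e., $\Theta(Z_t)=1$ and
\begin{equation}\label{Laplace}
\Theta(1-e^{-\lambda Z_t})=(\lambda^{-\beta}+\beta t)^{-\gamma}.
\end{equation}

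\noindent{\it Branching property.} The measures $\ell^t$, $t\le b$, are determined by $\cT_{\le b}$. Under $\Theta(\cdot\mid H>b)$ and given $\cT_{\le b}$, the pairs $(\rho_S,S)$, $S\in\cS_b$, form a Poisson measure with intensity $\ell^b\otimes\Theta$. The restriction of $\ell^{b+t}$ to $S\in\cS_b$ is the local time of $S$ at level $t$. By right-continuity, this holds a.e.\ for all $t>0$ at once. We only use countably many values of $b$.

\smallskip
It follows that $(Z_t)_{t\ge b}$ is a nonnegative martingale under $\Theta(\cdot\mid H>b)$. Such a martingale stays at $0$ once it or its left limit vanishes, so a.e.\ $Z_{a-}>0$ for all $a\in(0,H)$. When $\alpha=2$, the process $Z$ is a Feller diffusion and is continuous.

Let $\mathcal V_n$ be the set of closed dyadic subintervals of $[1,2]$ of length $2^{-n}$.

\begin{lemma}\label{tails}
The following hold, with $y\ge1$.
\begin{description}
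\item{\rm(i)} $\Theta(\sup_tZ_t>y)\le1/y$.
\item{\rm(ii)} $\Theta(Z_1;Z_1>y)\ge C^{-1}\tau_\alpha(y)$ and $\Theta(\bar Z_3;H>1,\bar Z_3>4y)\le C\tau_\alpha(y)$.
\item{\rm(iii)} If $\alpha=2$ and $\lambda<1/t$, then $\Theta(e^{\lambda\bar Z_t};H>1)<\infty$.
\item{\rm(iv)} For large $n$ and all $V\in\mathcal V_n$, $\Theta(\sup_VZ-\inf_VZ)\le n^{-2}$.
\end{description}
\end{lemma}

\begin{proof}
Apply Doob's inequality on $[b,t]$ and let $b\downarrow0$. This gives
\begin{equation}\label{Doob}
(y-x)\,\Theta(\bar Z_t>y)\le\Theta((Z_t-x)_+),\qquad0\le x<y.
\end{equation}
The case $x=0$ yields (i). If $\alpha=2$, then (\ref{Laplace}) means that $\Theta(Z_t>y)=t^{-1}e^{-y/t}$. Taking $x=y-1$, we get $\Theta(\bar Z_t>y)\le e^{-(y-1)/t}$, and (ii) and (iii) follow.

If $\alpha<2$, differentiating (\ref{Laplace}) gives $\Theta(Z_1e^{-\lambda Z_1})=1-\alpha\lambda^\beta+o(\lambda^\beta)$ as $\lambda\to0$. By the Tauberian theorem \cite[Corollary 8.1.7]{BGT}, $y^\beta\Theta(Z_1;Z_1>y)$ has a positive finite limit. Scaling and (\ref{Doob}) with $x=y/2$ then give $\Theta(\bar Z_3>y)\le Cy^{-\alpha}$, and (ii) follows.

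For (iv), fix $\theta\in(1,\alpha)$, so that $\Theta(Z_1^\theta)<\infty$, and let $V=[t,t+\eps]$. Given $\cT_{\le t}$, the increment $Z_{t+\eps}-Z_t$ is a compensated Poisson sum. The von Bahr--Esseen inequality \cite{BE} bounds its conditional moment of order $\theta$ by $CZ_t\Theta(Z_\eps^\theta)$. Hence $\Theta(|Z_{t+\eps}-Z_t|^\theta)\le C\eps^{\gamma(\theta-1)}$. Doob's $L^\theta$ inequality and H\"older's inequality on $\{H>1\}$ bound the quantity in (iv) by $C\eps^{\gamma(\theta-1)/\theta}$.
\end{proof}

\section{Estimates at all levels}

Fix $L$ and $q$. For $a>0$, set
$$b_n=b_n(a)=r_{n+1}\lfloor a/r_{n+1}\rfloor-r_n-2r_{n+1}.$$
This is a multiple of $r_{n+1}$, which is positive for large $n$, and
\begin{equation}\label{grid}
r_n<a-b_n<\eta r_n<2r_n,\qquad b_{n+1}-b_n>r_n.
\end{equation}
Knowing $b_n(a)$ is the same as knowing $I_n(a)$, and it determines $b_k(a)$ for $k\le n$. For $\sigma\in\cT(a)$, let $S_n(\sigma)$ be the element of $\cS_{b_n(a)}$ that contains $\sigma$. When $S$ is a subtree considered at stage $n$, we write $\wh S=r_n^{-1}S$.

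\begin{lemma}\label{LLN}
Let $k\ge1$. For each $n$, let $\mathcal F_n$ be a deterministic set of triples $(b,A,F)$, where $b\ge r_{n+1}$, $A$ is a random Borel subset of $\cT(b)$ determined by $\cT_{\le b}$, and $F:\T\to[0,n^k]$ is measurable with $\Theta(F)<\infty$. Assume that $\#\mathcal F_n\le e^{n^2}$ for large $n$. Then $\Theta$ a.e., for all large $n$ and all $(b,A,F)\in\mathcal F_n$,
$$\Big|r_n^\gamma\sum_{S\in\cS_b,\ \rho_S\in A}F(\wh S)-\ell^b(A)\Theta(F)\Big|\le n^{-2}\ell^b(A)\Theta(F)+3^{-n}.$$
\end{lemma}

\begin{proof}
The left-hand side vanishes a.e.\ on $\{H\le b\}$. On $\{H>b\}$ and given $\cT_{\le b}$, the sum $Y=\sum F(\wh S)$ is a Poisson sum with mean $y=r_n^{-\gamma}\ell^b(A)\Theta(F)$ and terms at most $n^k$. Hence $E[e^{\pm\lambda(Y-y)}]\le\exp(\lambda^2n^ky)$ for $0<\lambda\le n^{-k}$. With $\lambda=n^{-k-2}$ we obtain
$$P(|Y-y|>n^{-2}y+n^{k+5})\le2e^{-n^3}.$$
Now $\sum_ne^{n^2}v(r_{n+1})e^{-n^3}<\infty$, and $n^{k+5}r_n^\gamma\le3^{-n}$ for large $n$. The Borel--Cantelli lemma completes the proof.
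\end{proof}

The next proposition gives all our lower bounds.

\begin{proposition}\label{lower}
Let $\tau$ be a rate function, and let $X\ge0$ be a measurable function on $\T$ such that $\Theta(\bar Z_2;H>1,X>y)\le C\tau(y)$ for $y\ge1$. Then $\Theta$ a.e., for every $a>0$ and every sequence $(y_n)$ in $(0,\infty]$ with $\sum\tau(y_n)<\infty$,
$$\ell^a\big(\{\sigma\in\cT(a):X(\wh S_n(\sigma))\le y_n\hbox{ for all large }n\}\big)\ge Z_{a-}.$$
\end{proposition}

\begin{proof}
For integers $y\in[1,n^K]$, let $G_{n,y}=\{X\le y,\ \bar Z_2\le n^K\}\subset\T$. Apply Lemma \ref{LLN} to the multiples $b$ of $r_{n+1}$ in $(0,n]$, the sets $A=\cT(b)$, and the functions
$$F_{n,y}=(\bar Z_2\wedge n^{K+1})\un_{\{H>1\}\setminus G_{n,y}},\qquad F'_{n,y,V}=\un_{G_{n,y}}\inf_VZ\quad(V\in\mathcal V_n).$$
By the assumption and Lemma \ref{tails}, for large $n$,
$$\Theta(F_{n,y})\le C(\tau(y)+n^{-2}),\qquad\Theta(F'_{n,y,V})\ge1-C(\tau(y)+n^{-2}).$$
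The rest of the argument is deterministic.

Fix $a$ and $(y_n)$. Replacing $y_n$ by $\lfloor y_n\rfloor\wedge n^K$, we may assume that $y_n$ is an integer in $[1,n^K]$ for large $n$. Call $\sigma\in\cT(a)$ {\it $n$-good} if $\wh S_n(\sigma)\in G_{n,y_n}$. If $\sigma$ is $(n-1)$-good and $n$ is large, then
$$\ell^a(S_n(\sigma))\le\ell^a(S_{n-1}(\sigma))\le r_{n-1}^\gamma n^K\le r_n^\gamma n^{K+1}.$$
The points that are $(n-1)$-good but not $n$-good therefore have $\ell^a$-measure at most
$$r_n^\gamma\sum_{S\in\cS_{b_n}}F_{n,y_n}(\wh S)\le CZ_{b_n}(\tau(y_n)+n^{-2})+3^{-n}.$$
This is summable. So $\ell^a$-almost every point that is $n$-good infinitely often is $n$-good for all large $n$.

Next choose $V\in\mathcal V_n$ containing $(a-b_n)/r_n$. The $n$-good points have measure at least $r_n^\gamma\sum_{S\in\cS_{b_n}}F'_{n,y_n,V}(\wh S)\ge Z_{b_n}-o(1)$. Since $Z_{b_n}\to Z_{a-}$, the points that are $n$-good infinitely often have measure at least $Z_{a-}$.
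\end{proof}

We now construct the coverings. Property (i) below will allow us to combine coverings of different level sets.

\begin{proposition}\label{upper}
$\Theta$ a.e., the following holds for all $c,\eps,a_0>0$ and all sufficiently large $n_0$. To each $a\ge a_0$ and each sequence $g=(g_n)_{n\ge n_0}$ in $(0,\infty]$ one can assign finite sets $\cC_n(a,g)\subset\cS_{b_n(a)}$, $n\ge n_0$, such that:
\begin{description}
\item{\rm(i)} $\cC_n(a,g)$ depends only on $I_n(a)$ and $g_{n_0},\dots,g_n$, and is empty if $g_n=\infty$;
\item{\rm(ii)} $\displaystyle\sum_{n:\,g_n<\infty}g_nr_n^\gamma\,\#\cC_n(a,g)\le c\sup_{n\ge n_0}Z_{b_n(a)}+\eps$;
\item{\rm(iii)} if $\sum_n\tau_\alpha(g_n/c)=\infty$, the subtrees in $\bigcup_n\cC_n(a,g)$ cover $\cT(a)$.
\end{description}
\end{proposition}

\begin{proof}
We use the construction preceding Lemma \ref{threshold}, with $\tau=\tau_\alpha$, $p(y)=\Theta(Z_1;Z_1>y)$ and a small $\delta$ to be chosen later. We take $n_0$ so large that $y_n\le n^{K+1}$ for all active $n$. If $a>H+1$ and $2r_{n_0}<1$, all the sets $\cS_{b_n}$ are empty. So we may assume that $r_{n+1}\le b_n\le n$ for all $n\ge n_0$.

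For active $n$, call $S\in\cS_{b_n}$ {\it heavy} if $Z_1(\wh S)>y_n$ or $\bar Z_2(\wh S)>n^{K+2}$. Call it {\it free} if it is not contained in a heavy subtree of an earlier active stage. For active $n<N$, let $\cC_n$ consist of the free heavy subtrees. If $N<\infty$, let $\cC_N$ consist of the free subtrees of stage $N$ with $H(\wh S)>1$. All other $\cC_n$ are empty.

Property (i) is clear. In (iii) we have $N<\infty$ by Lemma \ref{threshold}. Let $\sigma\in\cT(a)$. If $S_n(\sigma)$ is heavy for some active $n<N$, the first such subtree belongs to $\cC_n$. Otherwise $S_N(\sigma)\in\cC_N$, by (\ref{grid}). This proves (iii).

To prove (ii), we first replace freeness by a weaker condition that depends only on lower levels. If $k$ is active, let $k'$ be the next active index, when there is one, and put $t_k=(b_{k'}-b_k)/r_k\in[1,2]$. For active $n$, let $A_n$ be the set of all $\sigma\in\cT(b_n)$ such that, for every active $k<n$, the subtree $S\in\cS_{b_k}$ containing $\sigma$ satisfies
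\begin{equation}\label{adapted}
Z_1(r_k^{-1}S)\le y_k,\qquad Z_{t_k}(r_k^{-1}S)\le k^{K+2}.
\end{equation}
Every free subtree of stage $n$ has its root in $A_n$. By (\ref{grid}), $A_n$ is determined by $\cT_{\le b_n}$.

The definition of $A_n$ involves only $b_n$, the active indices below $n$ and their thresholds. As all the parameters vary, there are at most $(n/r_{n+1})(n^{K+1}+1)^n$ possibilities for these data. We may therefore apply Lemma \ref{LLN}, once and for all, to all the resulting pairs $(b_n,A_n)$ and to the functions
$$\un_{\{Z_1\le y\}}\big(n^{K+2}\wedge\sup_VZ\big),\qquad\un_{\{Z_1>y\}},\qquad\un_{\{\bar Z_2>n^{K+2}\}},\qquad\un_{\{H>1\}},$$
where $y\le n^{K+1}$ is a positive integer and $V\in\mathcal V_n$. By the martingale property and Lemma \ref{tails}, their integrals are at most
$$1-p(y)+n^{-2},\qquad p(y)/y,\qquad n^{-K-2},\qquad v(1),$$
respectively. We take $n_0$ so large that these bounds and the conclusion of Lemma \ref{LLN} hold for all $n\ge n_0$.

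Set $U_n=\ell^{b_n}(A_n)$ and $z=\sup_{n\ge n_0}Z_{b_n}$, so that $U_n\le z\le\sup_tZ_t<\infty$. The set $A_{n'}$ is the union of the sets $S\cap\cT(b_{n'})$ over those $S\in\cS_{b_n}$ that are rooted in $A_n$ and satisfy (\ref{adapted}) with $k=n$. Using the first function with $y=y_n$ and $V\ni t_n$, we get
$$U_{n'}\le(1+n^{-2})(1-p(y_n)+n^{-2})\,U_n+3^{-n}.$$
Since $p(y_n)\le1/2$ and $P_{n'}=(1-p(y_n))P_n\ge2^{-n}$, it follows that
$$\frac{U_{n'}}{P_{n'}}\le(1+2n^{-2})^2\,\frac{U_n}{P_n}+(2/3)^n.$$
Hence $U_n\le(z+o(1))P_n$ for all active $n$. Here and below, $o(1)$ tends to $0$ as $n_0\to\infty$, uniformly in $a$, $g$ and $n$.

For active $n<N$, the second and third functions give
$$r_n^\gamma\,\#\cC_n\le(z+o(1))P_n\frac{p(y_n)}{y_n}+2zn^{-K-2}+2\cdot3^{-n}.$$
If $N<\infty$, the fourth gives $r_N^\gamma\,\#\cC_N\le(z+o(1))v(1)P_N+3^{-N}$. We multiply by $g_n\le n^K$, and use Lemma \ref{threshold} and $g_NP_N\le\delta$. The sum in (ii) is then at most
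$$\Big(\frac c{1-\delta}+v(1)\delta\Big)z+o(1).$$
It remains to choose $\delta$ small, depending on $c$, $\eps$ and $\sup_tZ_t$, and then $n_0$ large.
\end{proof}

\section{The Brownian tree}

In this section $\alpha=2$, so $\gamma=1$. For each $L\ge4$ we let $q$ range over the finite set $\Lambda_L=\{\eta^j:0\le j\le L^2\}$. Since $\eta^{L^2}\ge L$, the intervals $[r_n,\eta r_n]$ with $q\in\Lambda_L$ and $n$ large contain all small positive numbers. The results of Section 4 hold a.e.\ for all these countably many pairs $(L,q)$.

The constant $\pi^2$ comes from the two bounds of the next lemma. Let $\bar B$ denote closed balls, and set
$$M=\sup_{|x|\le3}\m(\bar B(x,1/2)),\qquad W=\frac1L\sum_{i=1}^LZ_{t_i},\quad\hbox{where }t_i=\frac iL-\frac1{L^2}.$$

\begin{lemma}\label{pi}
{\rm(i)} $\Theta(e^{\lambda M};H>1)<\infty$ for every $\lambda<\pi^2$.

\noindent{\rm(ii)} There are constants $\kappa_L,\lambda_L>0$, with $\lambda_L\to\pi^2/4$ as $L\to\infty$, such that $\Theta(W;W>y)\ge\kappa_Le^{-\lambda_Ly}$ for all $y\ge1$.
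\end{lemma}

\begin{proof}
(i) Let $0<\lambda<\pi^2$, and choose $\eps\in(0,1)$ such that $R=\frac12+2\eps$ satisfies $R\sqrt\lambda<\pi/2$. The function $t\mapsto\Theta(1-e^{-\lambda\m(\cT_{\le t})})$ solves $w'=\lambda-w^2$, $w(0)=0$ \cite[Section 4]{DL06}, so it equals $\sqrt\lambda\tanh(t\sqrt\lambda)$. By analytic continuation,
$$\Theta(e^{\lambda\m(\cT_{\le t})}-1)=\sqrt\lambda\tan(t\sqrt\lambda)<\infty\qquad(t\le R).$$
Under the probability measure $\Theta(d\cT)\ell^b(d\sigma)$, the subtrees branching off the ancestral line of $\sigma$, together with the levels at which they branch, form a Poisson measure on $[0,b]\times\T$ with intensity $2dt\otimes\Theta$ \cite[Theorem 4.5]{DL05}. Hence
$$\Theta\Big(\int\ell^b(d\sigma)\,e^{\lambda\m(\bar B(\sigma,R))}\Big)\le\exp\Big(2\int_0^R\sqrt\lambda\tan(t\sqrt\lambda)\,dt\Big)<\infty.$$
By the branching property and the Mecke formula \cite[Theorem 4.1]{LP},
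$$\Theta\Big(\sum_{S\in\cS_b,\ H(S)\ge\eps}e^{\lambda\m(\bar B(\rho_S,R))}\Big)=\Theta\big(e^{\lambda\m(\cT_{\le R})};H\ge\eps\big)\,\Theta\Big(\int\ell^b(d\sigma)\,e^{\lambda\m(\bar B(\sigma,R))}\Big),$$
which is finite. Every $x$ with $|x|\le3$ lies within distance $2\eps$ of $\rho$ or of one of these roots $\rho_S$, with $b$ a multiple of $\eps$ in $(0,3]$. This proves (i).

(ii) The Feller diffusion $Z$ has generator $z\,d^2/dz^2$. Under the size-biased probability measure $Z_{t_L}\cdot\Theta$, the process $(2Z_t)_{t\le t_L}$ is a squared Bessel process of dimension $4$ started at $0$ \cite{PY}. It is therefore distributed as $|B_t|^2$, for a standard Brownian motion $B$ in $\mathbb R^4$. Let $f(t)=\sin(\pi t/2)$ and
$$G=\frac{L^{-1}\sum_if(t_i)B^1_{t_i}}{(L^{-1}\sum_if(t_i)^2)^{1/2}}.$$
By the Cauchy--Schwarz inequality, $G^2\le L^{-1}\sum_i|B_{t_i}|^2$. Since $W\ge Z_{t_L}/L$, we obtain $\Theta(W;W>y)\ge L^{-1}P(G^2>2y)$. The variable $G$ is centered Gaussian. Its variance tends to $4/\pi^2$, because $\int_0^1(s\wedge t)f(s)\,ds=4f(t)/\pi^2$. We may take $\lambda_L=\eta/{\rm Var}(G)$.
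\end{proof}

\noindent{\bf Proof of Theorems \ref{Btree} and \ref{Blevel}.} We show that $\hm\ge\Gamma(h)\m$ and that $\hm\ge\wt\Gamma(h)\ell^a$. It is then enough to prove the reverse inequalities for total masses.

\medskip\noindent{\bf Lower bounds.} We treat the tree and the level set $\cT(a)$ together, by setting respectively
$$(\mu,s,\lambda,d_n,X)=(\m,2,\pi^2,r_n,M)\quad\hbox{and}\quad(\mu,s,\lambda,d_n,X)=(\ell^a,1,2,2r_n,\bar Z_\eta/2).$$
Let $U\ni\sigma$ be a closed subset of $\cT$, respectively of $\cT(a)$, of diameter at most $d_n$. By (\ref{grid}), $U\subset S_n(\sigma)$. In the first case, $U$ is contained in a ball of $S_n(\sigma)$ of radius $r_n/2$, centered at the midpoint of a diameter of $U$. This center lies within distance $3r_n$ of the root of $S_n(\sigma)$. In both cases we get
\begin{equation}\label{massU}
\mu(U)\le d_n^s\,X(\wh S_n(\sigma)).
\end{equation}
By Lemma \ref{tails}(iii), Lemma \ref{pi}(i) and H\"older's inequality, $X$ satisfies the assumption of Proposition \ref{lower} with $\tau(y)=e^{-\lambda y/\eta^2}$.

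Let $0<c<\Gamma(h)$, respectively $0<c<\wt\Gamma(h)$, and put $y_n=\eta^{2s+2}h(d_n/\eta)/(c\,d_n^s)$. For $r\in[d_n/\eta^2,d_n/\eta]$ we have $\tau(y_n)\le\exp(-\lambda h(r)/(cr^s))$. The integral for $c$ converges, so $\sum\tau(y_n)<\infty$ for every $q\in\Lambda_L$.

Since $Z_{a-}=Z_a$, Proposition \ref{lower} shows that for $\mu$-almost every $\sigma$ we have $X(\wh S_n(\sigma))\le y_n$ for all large $n$ and all $q\in\Lambda_L$. In the case of $\m$, we have integrated over the level. Every small $r$ belongs to one of the intervals $[d_n/\eta,d_n]$. Thus (\ref{massU}) gives $\mu(U)\le\eta^6h(r)/c$ whenever $U$ contains such a point $\sigma$ and has diameter at most $r$, for $r$ small. By Lemma \ref{mass}, $\hm\ge c\eta^{-6}\mu$. Now let $L\to\infty$, and let $c$ increase to $\Gamma(h)$, respectively $\wt\Gamma(h)$.

\medskip\noindent{\bf Upper bound for level sets.} Let $c_0>\wt\Gamma(h)$, and put $g_n=h(2\eta r_n)/r_n$ and $c=\eta^2c_0$. For $r\in[2\eta r_n,2\eta^2r_n]$ we have $2h(r)/(c_0r)\ge g_n/c$. The integral for $c_0$ diverges, so $\sum e^{-g_n/c}=\infty$ for some $q\in\Lambda_L$.

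By Proposition \ref{upper}, the sets $S\cap\cT(a)$ with $S\in\cC_n(a,g)$, $n\ge n_0$, cover $\cT(a)$. Those of stage $n$ have diameter at most $2\eta r_n$, and $h(2\eta r_n)=g_nr_n$. Letting $n_0\to\infty$ in property (ii), we get $\hm(\cT(a))\le\eta^2c_0Z_a+\eps$. Hence $\hm(\cT(a))\le\wt\Gamma(h)Z_a$, and Theorem \ref{Blevel} is proved.

\medskip\noindent{\bf Upper bound for the tree.} Now $h$ is fixed, with $\Gamma(h)<\infty$. Let $c_0>\Gamma(h)$, and put $g_n=h(2\eta r_n)/r_n^2$ and $c=4\lambda_L\eta^4c_0/\pi^2$. For $r\in[2\eta r_n,2\eta^2r_n]$ we have $\pi^2h(r)/(c_0r^2)\ge\lambda_Lg_n/c$. So we can choose $q\in\Lambda_L$ such that $\sum e^{-\lambda_Lg_n/c}=\infty$.

Apply Lemma \ref{threshold} with $\tau(y)=e^{-\lambda_Ly}$ and $p(y)=\Theta(W;W>y)$. For any $\delta$ and $n_0$, it provides deterministic thresholds $y_n$ and a finite index $N$. Set $y_n=\infty$ and $p(y_n)=0$ if $n$ is not active.

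For a rooted tree $S$, let $D_n(S)$ be the set of points whose distance to the root lies in $[r_{n+1},r_{n+1}+r_n)$. Its diameter is at most $2\eta r_n$, and
$$D_n(S)=\bigcup_{i=1}^L\ \bigcup_{S'\in\cS_{r_nt_i}(S)}D_{n+1}(S').$$
Write $W_n(S)=W(r_n^{-1}S)$. Define $Q_N=g_Nr_N^2\un_{\{H\ge r_{N+1}\}}$ and, for $n_0\le n<N$,
$$Q_n(S)=g_nr_n^2\,\un_{\{W_n(S)>y_n\}}+\un_{\{W_n(S)\le y_n\}}\sum_{i=1}^L\ \sum_{S'\in\cS_{r_nt_i}(S)}Q_{n+1}(S').$$
By backward induction, $D_n(S)$ has a covering by sets $U$ of diameter at most $2\eta r_n$ with $\sum h({\rm diam}\,U)\le Q_n(S)$.

Adding a subtree above a level $b$ cannot decrease $W_n$. The branching property and the Mecke formula therefore give
$$\Theta\Big(\un_{\{W_n\le y\}}\sum_{S'\in\cS_b}Q_{n+1}(S')\Big)\le\Theta(Q_{n+1})\,\Theta(Z_b;W_n\le y).$$
By scaling, $\sum_i\Theta(Z_{r_nt_i};W_n\le y)=L(1-p(y))$ and $\Theta(W_n>y)\le p(y)/(r_ny)$. Thus $u_n=\Theta(Q_n)/r_n$ satisfies
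$$u_N=Lg_N,\qquad u_n\le g_n\frac{p(y_n)}{y_n}+(1-p(y_n))\,u_{n+1}.$$
By Lemma \ref{threshold}, $u_{n_0}\le c/(1-\delta)+L\delta$.

Fix $T>0$. The set $\cT([r_{n_0},T])$ is covered by the sets $D_{n_0}(S)$, where $S$ is a subtree above one of the levels $jr_{n_0}-r_{n_0+1}$, $1\le j\le T/r_{n_0}$. Let $Y_{n_0}$ be the sum of $Q_{n_0}(S)$ over these subtrees. Then $\Theta(Y_{n_0})\le Tu_{n_0}$ and $\hm(\cT_{\le T})\le\liminf_{n_0}Y_{n_0}$.

We apply Fatou's lemma and take an infimum over countably many choices of $(\delta,L,c_0)$. Since $c\to c_0$ as $L\to\infty$, we obtain a measurable $Y\ge\hm(\cT_{\le T})$ with
$$\Theta(Y)\le\Gamma(h)\,T=\Gamma(h)\,\Theta(\m(\cT_{\le T})).$$
Together with the lower bound, this forces $\hm(\cT_{\le T})=\Gamma(h)\m(\cT_{\le T})$ a.e. Theorem \ref{Btree} follows by letting $T\to\infty$. Finally, for $h(r)=r^2\log\log(1/r)$, the integral $\int_0(\log\frac1r)^{-\pi^2/c}dr/r$ diverges exactly when $c\ge\pi^2$. \qed

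\medskip\noindent{\bf Proof of Corollary \ref{CRT}.} Under $\Theta_2$, the tree is $\sqrt\zeta\,\cT'$, where $\zeta=\m(\cT)$ has a positive density and $\cT'$ is an independent CRT. By Theorem \ref{Btree}, for almost every $z>0$, the Hausdorff measure on $\cT'$ with gauge $h(\sqrt z\,\cdot)$ is a.s.\ $z\Gamma(h)\m$. These measures are monotone in $z$, so it suffices to let $z$ tend to $1$ from both sides. \qed

\section{The Hausdorff measure of the stable tree}

In this section $1<\alpha\le2$, $L=4$, $q=1$ and $\tau=\tau_\alpha$. By Lemma \ref{tails}(ii), Proposition \ref{lower} applies to $X=\bar Z_3/4$. We fix a tree for which its conclusion and that of Proposition \ref{upper} hold, and such that $\sup_tZ_t<\infty$ and $Z_{a-}>0$ on $(0,H)$. All that follows is deterministic.

\medskip\noindent{\bf Proof of Theorem \ref{capacity}(i).} Let $\nu\ne0$ be a finite measure of finite energy on $E\cap(0,H)$, and let $\mu=\int\nu(da)\,\ell^a$. By Lemma \ref{energy}(i), there exists $c>0$ such that
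$$y_n(a)=\frac{h(r_{n+1})}{c\,r_n^\gamma\,\nu([a-r_n,a+r_n])}$$
satisfies $\sum\tau(y_n(a))<\infty$ for $\nu$-almost all $a$. If $\alpha<2$, this is then true for every $c>0$, because $\tau$ is a power.

Let $\sigma\in\cT(a)$. The ball $\bar B(\sigma,r_n)$ is contained in $S_n(\sigma)$, and its levels lie in $[a-r_n,a+r_n]\subset(b_n,b_n+3r_n]$. Hence
$$\mu(\bar B(\sigma,r_n))\le4\,\nu([a-r_n,a+r_n])\,r_n^\gamma\,X(\wh S_n(\sigma)).$$
By Proposition \ref{lower}, the Borel set
$$A=\{\sigma\in\cT(E):\mu(\bar B(\sigma,r_n))\le4h(r_{n+1})/c\hbox{ for all large }n\}$$
satisfies $\ell^a(A)\ge Z_{a-}$ for $\nu$-almost all $a$. Lemma \ref{mass} now gives
$$\hm(\cT(E))\ge\frac c4\,\mu(A)\ge\frac c4\int Z_{a-}\,\nu(da)>0.$$
If $\alpha<2$, let $c\to\infty$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{capacity}(ii).} The gauge $h_1(r)=\int_1^2h(tr)\,dt$ is continuous, and $h(r)\le h_1(r)\le h(2r)$. It suffices to show that $h_1\hbox{-}m(\cT(E))=0$. In a compact metric space and for a continuous gauge, the Hausdorff measure of a Borel set is the supremum of the measures of its compact subsets \cite[Corollary 2, p.~99]{Ro}. The levels of a compact subset of $\cT(E)$ form a compact subset of $E$. We may therefore assume that $E$ is compact and nonempty.

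Take $\nu$ as in Lemma \ref{energy}(ii), and set
$$g_n(a)=\frac{h(8r_n)}{r_n^\gamma\,\nu(I_n(a))}.$$
Apply Proposition \ref{upper} with $a_0=\min E$ and arbitrary $c,\eps>0$. For $k\le n$, the number $g_k(a)$ depends only on $I=I_n(a)$. By property (i), the same is true of $\cC_n(a,g(a))$, which we denote by $\cC_n(I)$. This set is empty if $\nu(I)=0$.

For $n\ge n_0$, for $I$ of generation $n$ meeting $E$, and for $S\in\cC_n(I)$, consider the set of points of $S$ within distance $2r_n$ of $\rho_S$. Its diameter is at most $4r_n$. By property (iii) and (\ref{grid}), these sets cover $\cT(E)$. By property (ii), the $h_1$-cost of this covering is at most
$$\sum_{n\ge n_0}\sum_Ih(8r_n)\,\#\cC_n(I)=\int\nu(da)\sum_{n\ge n_0}g_n(a)\,r_n^\gamma\,\#\cC_n(a,g(a))\le c\sup_tZ_t+\eps.$$
Let $n_0\to\infty$, and then let $c$ and $\eps$ tend to $0$. \qed

\medskip\noindent{\bf Proof of Theorems \ref{Stree} and \ref{Slevel}.} Here $\alpha<2$. The energy of $\delta_a$ is $\int_0^1h(r)^{1-\alpha}dr$, so Theorem \ref{Slevel} is the case $E=\{a\}$ of Theorem \ref{capacity}.

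If $\int_0^1(r/h(r))^{\alpha-1}dr<\infty$, then Lebesgue measure on $(0,H)$ has finite energy, and $\hm(\cT)=\infty$. Suppose that the integral diverges. Let $\nu$ be a nonzero finite measure on $(0,\infty)$, and choose $T$ with $\nu((0,T])>0$. For $r\le1$, H\"older's inequality gives
$$\int\nu([a-r,a+r])^{\alpha-1}\nu(da)\ge\sum_{0\le j\le T/r}\nu([jr,(j+1)r))^\alpha\ge\Big(\frac r{T+1}\Big)^{\alpha-1}\nu((0,T])^\alpha.$$
Hence $\cE_h(\nu)=\infty$. So $(0,\infty)$ has zero $h$-capacity, and $\hm(\cT)=\hm(\cT\setminus\{\rho\})=0$. \qed

\end{document}
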